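# The exact price of communication in binary hypothesis testing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study simple binary hypothesis testing when each sample must be reduced to one of $D$ messages. Pensia, Jog, and Loh showed that a problem needing $n$ unconstrained samples needs $O(n\max\{1,(\log n)/D\})$ constrained ones, and that this order is tight. We determine the worst case up to a factor $1+o(1)$, uniformly in $D$. For equal priors and a fixed error probability, it is $n\,x\coth x$ with $x=\frac{\ln n}{2(D-1)}$. In particular, one-bit messages require $\frac12 n\ln n$ samples. Our general formula also covers vanishing error probabilities, weak detection under equal priors, and skewed priors, for which the one-bit cost rises to $n\ln n$. A single deterministic quantizer shared by all users attains the formula, and no sequentially adaptive protocol improves on it. We also show that when a skewed prior is combined with weak detection, no bound in terms of $n$ and $D$ alone exists. The proofs rest on a reverse data processing inequality with the optimal constant.

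## 1 Introduction

In decentralized detection [Tsi93], each user holds one sample from an unknown distribution, which is either $p$ or $q$. Every user sends one of $D$ symbols to a central server, which must identify the distribution. Let $n^*$ be the sample complexity without the constraint. For equal priors and constant error, Pensia, Jog, and Loh [PJL22] proved that

$$O\Big(n^*\max\Big\{1,\frac{\log n^*}{D}\Big\}\Big)\tag{1}$$

users suffice, and that some pairs need this many.

Their proof bounds the Hellinger distance lost in quantization, with constant $1800$. An analogous result for mutual information is due to Bhatt, Nazer, Ordentlich, and Polyanskiy [BNOP21]; for small $D$, their upper and lower bounds differ by a factor of $624$. General priors were considered in [PJL24]. The strongest result known to us is that of Kazemi, Pensia, and Jog [KPJ25]. They prove (1), in a form that is tight up to constants even for sequential protocols, under two assumptions: $1-\sum_x\sqrt{p_xq_x}\le 1/4$, and the target Bayes error is at most $1/16$ of the smaller prior. A related logarithmic loss occurs in one-bit mean estimation [LS26].

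When the entire loss is logarithmic, the constants matter as much as the order. This leads to our first question:

> *What is the exact worst-case number of samples needed with $D$ messages?*

**Equal priors.** We show that among pairs with $n^*\le n$, at any fixed error probability, the answer is

$$(1+o(1))\;n\,x\coth x,\qquad x=\frac{\ln n}{2(D-1)},\tag{2}$$

uniformly in $D\ge2$. Thus one-bit messages cost a factor $\frac12\ln n$, while $1+\ln n$ messages cost asymptotically about $8.2\%$.

An optimal inequality for the Hellinger distance would not by itself give (2). That distance determines $n^*$ only up to constants, and in weak detection, where the error is close to that of guessing, it does not even determine the order [PJL24]. We therefore also ask:

> *How does the cost depend on the prior and the target error, and is it always at most logarithmic?*

**General priors and errors.** Give $p$ the prior probability $\pi=1/(1+\tau)$, where $\tau\ge1$, and ask for Bayes error at most $\delta\pi$, where $0<\delta<1$. The setting of [PJL22] is $\tau=1$, $\delta=0.1$. Put

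$$B=\ln\frac e\delta,\quad A=\ln\frac{e\tau}{\delta},\quad L=\ln\frac nB,\quad L_2=\ln\frac{\min\{n,A\}}{B},\quad L_1=L-L_2 .$$

Let $\phi_1(u)=2\tanh(u/2)$ and $\phi_2(u)=1-e^{-u}$. For $z>1$, let $u_i(z)$ be the positive solution of $u=z\phi_i(u)$. When $L>0$, define the *blow-up factor* $\kappa>1$ by

$$\frac{L_1}{u_1(\kappa)}+\frac{L_2}{u_2(\kappa)}=D-1.\tag{3}$$

Fix any $\delta_0<1$, and call $(\tau,\delta)$ *admissible* if $\tau=1$ or $\delta\le\delta_0$. We prove that the worst-case sample complexity is $(1+o(1))\kappa n$ as $L\to\infty$, uniformly over $D$ and all admissible $(\tau,\delta)$. Three cases are explicit:

| Regime | Blow-up factor $\kappa$ |
|---|---|
| $\tau=1$ | $x\coth x$, with $x=L/(2(D-1))$ |
| $A\ge n$ | $u/(1-e^{-u})$, with $u=L/(D-1)$ |
| $D=o(L)$ | $(1+o(1))(L+L_2)/(2(D-1))$ |

In particular, skewing the prior can double the cost.

**Our contributions.**

1. (Exact sample complexity.) One deterministic quantizer attains $(1+o(1))\kappa n$ (Theorem 4.1). This is optimal even for adaptive protocols (Theorem 4.7).
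2. (Range of the logarithmic bound.) Bound (1) holds for all admissible parameters and all $p,q$ (Corollary 4.6), which includes weak detection under equal priors. It is false if admissibility is dropped (Proposition 4.8).
3. (Robust tests.) The same factor $\kappa$ suffices under total variation contamination. For vanishing error and with public randomness, it suffices for arbitrary compact convex hypotheses (Corollary 4.9).
4. (Technical results.) We prove a reverse data processing inequality with the optimal constant (Theorem 3.1 and Corollary 3.3).

Geometrically spaced thresholds, averaging over their offset, and hard pairs that spread information evenly across scales all appear in [PJL22]; see also [BNOP21]. We optimize these constructions separately for small and large likelihood ratios. To pass from divergences to sample sizes without losing a constant, we compare Poisson experiments in the manner of Le Cam [LeC86].

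Section 2 collects definitions, Section 3 treats quantization, and Section 4 treats testing. Four auxiliary lemmas are proved in the appendix.

## 2 Preliminaries

**Notation.** The distributions $p,q$ live on a finite set $\mathcal X$ of arbitrary size. We write $t=\ln\tau=A-B$ and $\gamma=1-\delta$.

Asymptotic statements refer to sequences with $L\to\infty$, along which all of $p,q,D,\tau,\delta$ may vary. A uniform statement that fails must fail along a sequence, so we may pass to subsequences freely. In particular, we assume that each nonnegative parameter converges in $[0,\infty]$. Implied constants may depend on the subsequence and on fixed parameters such as $\epsilon$ and $\delta_0$. By admissibility, $\gamma\to0$ forces $t=0$ eventually.

Since $\frac{u}{1+u}\le\phi_2(u)\le\phi_1(u)\le2$, the increasing functions $u_i$ and the factor $\kappa$ satisfy

$$z-1\le u_2(z)\le u_1(z)\le 2z,\qquad \frac{L}{2(D-1)}\le\kappa\le1+\frac{L}{D-1}.\tag{4}$$

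### 2.1 Definitions and basic facts

An *experiment* is a pair of distributions $\mathcal E=(P,Q)$. Its log-likelihood ratio is $S=\ln(dP/dQ)$. Probabilities and expectations are under $P$ unless stated otherwise. For $\theta>0$, let

$$e_\theta(\mathcal E)=\int\min\{dP,\theta\,dQ\}=\mathbb E\min\{1,\theta e^{-S}\}.$$

This is the minimum of $P(\text{error})+\theta Q(\text{error})$ over all tests. The total variation distance is $d_{\rm TV}(\mathcal E)=1-e_1(\mathcal E)$.

Write $\mathcal F\succeq_\eta\mathcal E$ if $e_\theta(\mathcal F)\le e_\theta(\mathcal E)+\eta$ for every $\theta>0$. For example, $\mathcal F\succeq_0\mathcal E$ if $\mathcal E$ is a *garbling* of $\mathcal F$, that is, its image under a channel.

**Fact 2.1** (Comparison). *If $\mathcal F\succeq_\eta\mathcal E$, then $\mathcal F\otimes\mathcal G\succeq_\eta\mathcal E\otimes\mathcal G$. Discarding an independent factor $\mathcal E$ increases each $e_\theta$ by at most $d_{\rm TV}(\mathcal E)$.*

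Both statements follow from the identities

$$e_\theta(\mathcal E\otimes\mathcal G)=\mathbb E\,e_{\theta\exp(-S_{\mathcal G})}(\mathcal E),\qquad
\min\{1,\theta\}-e_\theta(\mathcal E)=\begin{cases}\int(dP-\theta\,dQ)_+,&\theta\ge1,\\ \int(\theta\,dQ-dP)_+,&\theta\le1.\end{cases}\tag{5}$$

**Divergences.** Define, extending by continuity where necessary,

$$k_\lambda(y)=\frac{1-e^{-\lambda y}-\lambda(1-e^{-y})}{\lambda(1-\lambda)},\qquad K_\lambda(\alpha,\beta)=\alpha\,k_\lambda\Big(\ln\frac\alpha\beta\Big)\ge0 .$$

Thus $k_0(y)=y-1+e^{-y}$. For finite measures $\mu,\nu$ on $\mathcal X$, put $\ell_x=\ln(\mu_x/\nu_x)$. For $C\subseteq\mathcal X$, the divergences before and after merging $C$ into one symbol are

$$K_\lambda(C)=\sum_{x\in C}K_\lambda(\mu_x,\nu_x),\qquad K_\lambda[C]=K_\lambda(\mu(C),\nu(C)).$$

The log-likelihood ratio of a merged set lies between the extreme values of $\ell$ on that set.

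For $(\mu,\nu)=(p,q)$, we have $K_0(\mathcal X)=\mathrm{KL}(p\|q)$. For $0<\lambda<1$, we have $\lambda(1-\lambda)K_\lambda(\mathcal X)=H_\lambda(p,q):=1-\sum_xp_x^{1-\lambda}q_x^\lambda$. Chernoff's bound reads

$$e_\tau(p^{\otimes N},q^{\otimes N})\le\exp\big(\lambda t-NH_\lambda(p,q)\big).\tag{6}$$

We measure the size of a log-likelihood ratio by $j(y)=\min\{y^2,\max\{y,1\}\}$. Considering $y<-1$, $|y|\le1$ and $y>1$ separately gives, for $0\le\lambda<1$,

$$k_0(y)\ge \frac{j(y)}3,\qquad y^2\le3k_0(y)(1+j(y)),\qquad K_\lambda(\mu_x,\nu_x)\le\frac{(\mu_x+\nu_x)\,j(\ell_x)}{1-\lambda}.\tag{7}$$

For real $\lambda$ and $(1+|\lambda|)|y|\le1$, Taylor expansion gives

$$k_\lambda(y)=\big(1+O((1+|\lambda|)|y|)\big)\,y^2/2.\tag{8}$$

**Poisson and Gaussian experiments.** The experiment $\Pi(\mu,\nu)$ reveals independent Poisson counts $Z_x$, with means $\mu_x$ under $P$ and $\nu_x$ under $Q$. Observing $\Pi(sp,sq)$ is equivalent to observing a Poisson number of samples with mean $s$. We have $S=\sum_x(Z_x\ell_x-\mu_x+\nu_x)$, so

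$$\mathbb ES=K_0(\mathcal X),\quad \operatorname{Var}S=\sum_x\mu_x\ell_x^2,\quad \Psi(\lambda):=-\ln\mathbb Ee^{-\lambda S}=\lambda(1-\lambda)K_\lambda(\mathcal X).\tag{9}$$

The last identity holds for $0<\lambda<1$, and for all real $\lambda$ if $\ell$ is finite. For a single count and an absolute constant $c>0$,

$$c\min\Big\{1,\frac{|\alpha-\beta|}{\sqrt{1+\alpha+\beta}}\Big\}\le d_{\rm TV}(\Pi(\alpha,\beta))\le|\alpha-\beta|.\tag{10}$$

The upper bound follows by coupling. For the lower bound with $\alpha<\beta$, Stirling's formula shows that $z\mapsto\mathbb P(\mathrm{Poi}(z)>\lfloor\alpha\rfloor)$ has derivative $\gtrsim(1+\alpha)^{-1/2}$ on $[\alpha,\alpha+\sqrt{1+\alpha}]$.

Finally, $\mathcal G_V$ denotes the Gaussian shift experiment with $S\sim N(V,2V)$.

### 2.2 Testing under communication constraints

**Definition 2.2** (Sample complexities). Fix $\tau,\delta,D$.

- $n^*(p,q)$ is the least $N$ with $e_\tau(p^{\otimes N},q^{\otimes N})\le\delta$.
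- $n^*_{\rm identical}(p,q)$ is the least $N$ for which the messages satisfy $e_\tau\le\delta$ when all $N$ users apply one suitably chosen deterministic map $T:\mathcal X\to\{0,\dots,D-1\}$.
- $n^*_{\rm adaptive}(p,q)$ is defined likewise when the users speak once each, in order, and each chooses a channel with $D$ outputs based on earlier messages and public randomness.

Clearly $n^*\le n^*_{\rm adaptive}\le n^*_{\rm identical}$.

## 3 A sharp reverse data processing inequality

In this section, $L_1,L_2\ge0$ are arbitrary numbers with sum $L\to\infty$, and $\kappa$ is given by (3). The functions $\phi_i$ measure what one message retains from a range of log-likelihood ratios of logarithmic width $u$. The function $\phi_1$ applies when the ratios are near zero, and $\phi_2$ when they are large and positive.

### 3.1 Main result

**Theorem 3.1** (Reverse data processing). *Let $\lambda\in[0,1)$ be bounded away from $1$, and let $d=(1-o(1))(D-1)$ be an integer. Suppose $0<a\le b$ satisfy*

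$$\ln\frac ba\le L+o(L),\qquad \Big(\ln\frac{b}{\max\{a,1\}}\Big)_+\le L_2+o(L).\tag{11}$$

*If $a\le j(\ell)\le b$ on $R\subseteq\mathcal X$, there are disjoint cells $C_1,\dots,C_d\subseteq R$ with*

$$\sum_iK_\lambda[C_i]\ge(1-o(1))\,\frac{K_\lambda(R)}{\kappa}.$$

*If $\lambda b\to\infty$, the condition $j(\ell)\le b$ may be omitted.*

*Proof.* Fix a small $\eta>0$. We construct random cells that retain, in expectation, a fraction $(1-O(\eta))/\kappa$ of $K_\lambda(R)$. Define three zones:

$$Z^\pm=\{x\in R:0<\pm\ell_x\le\eta\},\qquad Z'=\{x\in R:1/\eta\le\ell_x\le b\}.$$

The rest of $R$ splits into $O_\eta(1)$ *fixed cells*, each with $K_\lambda[C]\ge(1-O(\eta))K_\lambda(C)$:

- the set $\{\ell\le-1/\eta\}$, where $K_\lambda(\mu_x,\nu_x)=(1+O(\eta))\nu_x/(1-\lambda)$;
- subintervals of $\{\eta<|\ell|<1/\eta\}$ on which $k_\lambda$ varies by a factor of at most $1+\eta$;
- if $\lambda b\to\infty$, the set $\{\ell>b\}$, where $k_\lambda=(1+o(1))/\lambda$.

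**Choosing the cells.** On each of $Z^\pm$, the values $\ln|\ell|$ lie in an interval of length $h_1/2$. On $Z'$, they lie in an interval of length $h_2$. Here

$$h_1=\big(\ln(\min\{b,1\}/a)\big)_+,\qquad h_2=\big(\ln(b/\max\{a,1\})\big)_+,\qquad h_1+h_2=\ln(b/a).$$

Extend these three intervals to the left by $\omega=\ln(1/\eta)$. Let $\bar u_i=u_i((1+\eta)\kappa)$. Since $\phi_i$ is increasing, $\bar u_i\ge(1+\eta)u_i(\kappa)$. By (4), $\bar u_1\ge\bar u_2\ge\eta\kappa$.

Rescale the intervals of $Z^\pm$ by $1/\bar u_1$ and the interval of $Z'$ by $1/\bar u_2$. Lay them end to end from the origin, followed by a segment of length $1/\kappa$ for each fixed cell. By (11) and (4), the total length is at most

$$\frac{h_1+h_2}{\bar u_1}+h_2\Big(\frac1{\bar u_2}-\frac1{\bar u_1}\Big)+\frac{O_\eta(1)}{\kappa}
\le\frac{L_1}{\bar u_1}+\frac{L_2}{\bar u_2}+o\Big(\frac L\kappa\Big)\le\frac{D-1}{1+\eta}+o(D-1)<d.$$

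Mark the points $U,U+1,\dots,U+d-1$, where $U$ is uniform on $[0,1)$. A mark in the segment of a fixed cell selects that cell. A mark at original coordinate $g$ in the interval of a zone selects the symbols of that zone with $g\le\ln|\ell|<g+\bar u_i$. We obtain at most $d$ disjoint cells, and each fixed cell is selected with probability $1/\kappa$.

Consider a selected cell $C$ in a zone, and write $r_x=\ln|\ell_x|-g\in[0,\bar u_i)$.

**Small ratios.** Suppose $C\subseteq Z^\pm$. By (8), for every real $y$,

$$K_\lambda[C]\ge(1-O(\eta))\frac{(\sum_{x\in C}\mu_x|\ell_x|)^2}{2\mu(C)}\ge(1-O(\eta))\sum_{x\in C}\mu_x\Big(y|\ell_x|-\frac{y^2}2\Big).$$

Take $y=\zeta e^g$, where $\zeta=2/(1+e^{-\bar u_1})$. Setting $f_1(r)=2\zeta e^{-r}-\zeta^2e^{-2r}\ge0$, we obtain the case $i=1$ of

$$K_\lambda[C]\ge(1-O(\eta))\sum_{x\in C}K_\lambda(\mu_x,\nu_x)\,f_i(r_x).\tag{12}$$

**Large ratios.** We have $(1-\lambda)k_\lambda(y)=\int_0^ye^{-\lambda z}(1-e^{-(1-\lambda)z})\,dz$. For $1/\eta\le y\le y'$, this integral is at least $e^{-\lambda y}(y-\frac1{1-\lambda})$. Extending it to $y'$ adds at most $e^{-\lambda y}(y'-y)$. Hence

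$$k_\lambda(y)\ge(1-O(\eta))\,(y/y')\,k_\lambda(y').$$

For $C\subseteq Z'$, the merged log-likelihood ratio is at least $y=\max\{e^g,1/\eta\}$. Taking $y'=\ell_x$ gives (12) with $f_2(r)=e^{-r}$.

**Averaging.** Direct integration gives $\int_0^{\bar u_i}f_i=\phi_i(\bar u_i)$. Since $0\le f_i(r)\le4e^{-r}$, stopping this integral at $\min\{\bar u_i,\omega\}$ loses only a fraction $O(\eta)$. The marks have intensity $1/\bar u_i$ in the coordinate $g$. So each symbol in a zone receives expected weight at least

$$(1-O(\eta))\,\phi_i(\bar u_i)/\bar u_i=(1-O(\eta))/\kappa$$

in (12). Some value of $U$ does as well as the average. Since $\eta$ was arbitrary, the theorem follows. ∎

### 3.2 Tightness

**Lemma 3.2** (Hard pairs). *Suppose both relations in (11) hold with equality. Then there are $p,q$ with $\ell\ge-1$ and $j(\ell)\le b$ such that*

$$\mathrm{KL}(p\|q)=(1+o(1))a,\qquad \sup_T\mathrm{KL}(Tp\|Tq)\le(1+o(1))\,a/\kappa,$$

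*where $T$ ranges over all channels with $D$ outputs.*

*Proof.* We use a continuous alphabet. Merging along a sufficiently fine grid then gives a finite alphabet with the same properties. Consider the possibly empty sets

$$I_1=\{y:a\le y^2\le\min\{b,1/L\}\},\qquad I_2=[L\max\{a,1\},\,b].$$

Their logarithmic lengths satisfy $g_i:=\int_{I_i}dy/|y|=L_i+o(L)$.

Write $u_i=u_i(\kappa)$. If $\kappa\to1$, set $w_1=w_2=1$. Otherwise the $u_i$ are bounded away from zero, and we set

$$w_i=\big(\phi_i(u_i)-u_i\phi_i'(u_i)\big)^{-1}\asymp1.$$

Let $\rho=a/(w_1g_1+w_2g_2)\asymp a/L$. Give $p$ the density $2w_1\rho|y|^{-3}$ on $I_1$ and $w_2\rho y^{-2}$ on $I_2$, and put $dq=e^{-y}dp$ there. These sets have mass $O(1/L)$ under both measures. Add two separate atoms: one of mass $1/2$ under both distributions, and one carrying the remaining masses.

Integration gives $p(I_2)=o(\rho)$ and $d_{\rm TV}(p,q)^2=O(\rho^2/a)=o(\rho)$. The second atom therefore has $\ell=o(1)$ and $\ell^2=o(\rho)$. Since $k_0(y)\sim y^2/2$ on $I_1$ and $k_0(y)\sim y$ on $I_2$, we get

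$$\mathrm{KL}(p\|q)\sim\rho(w_1g_1+w_2g_2)=a.$$

If $\kappa\to1$, data processing completes the proof. Assume otherwise.

**Reduction to intervals.** Let $f(y,\ell)=y-e^{-\ell}(e^y-1)$, so that $K_0[C]=\max_y\int_Cf(y,\ell)\,dp$. If $y_1,\dots,y_D$ are the log-likelihood ratios of the outputs of $T$, then

$$\mathrm{KL}(Tp\|Tq)=\sum_m\int T(m\mid x)f(y_m,\ell_x)\,dp\le\int\max_mf(y_m,\ell_x)\,dp.$$

As $f$ is affine in $e^{-\ell}$, the $\ell$-axis splits into at most $D$ intervals, on each of which one index attains the maximum. An interval $C$ containing an atom contributes at most $K_0[C]\le(p(C)-q(C))^2/q(C)=o(\rho)$. There is an atom at $\ell=0$. So at most $D-1$ intervals remain, and each lies on one side of zero.

At most one of these meets both $I_1$ and $I_2$. If its value $y_m$ is at least $1$, then $f(y_m,\cdot)\le0$ on $I_1$. Otherwise $f(y_m,\cdot)\le1$ on $I_2$, which has mass $o(\rho)$. At a cost of $o(\rho)$, we may therefore assume that each interval lies within one $I_i$.

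**The value of an interval.** Suppose $|\ell|$ ranges over $[z,ze^u]$ on $C$. If $C\subseteq I_1$, then

$$K_0[C]\sim\frac{(\int_C|\ell|\,dp)^2}{2p(C)}=w_1\rho\,\phi_1(u).$$

If $C\subseteq I_2$, then $p(C)=w_2\rho\,\phi_2(u)/z$, and a fraction at least $1/(z+1)$ of this mass lies in $[z,z+1]$. Hence $\ln(p(C)/q(C))\le z+1+\ln(z+1)\sim z$. In both cases, concavity of $\phi_i$ gives

$$K_0[C]\le(1+o(1))\,w_i\rho\,\phi_i(u)\le(1+o(1))\,\rho\,\big(1+w_i\phi_i'(u_i)\,u\big).$$

By (3) and (4), $D-1\sim g_1/u_1+g_2/u_2$. Summing over the intervals yields

$$\mathrm{KL}(Tp\|Tq)\le(1+o(1))\,\rho\sum_ig_i\Big(\frac1{u_i}+w_i\phi_i'(u_i)\Big)=(1+o(1))\,\rho\sum_i\frac{g_iw_i}{\kappa}=(1+o(1))\frac a\kappa.\qquad∎$$

These results give the optimal constant in the Hellinger inequality of [PJL22]. Write $d_{\rm h}^2(p,q)=\sum_x(\sqrt{p_x}-\sqrt{q_x})^2$.

**Corollary 3.3** (Preservation of Hellinger distance). *As $h\to0$, uniformly in $D\ge2$,*

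$$\sup_{d_{\rm h}^2(p,q)\ge h}\ \min_T\frac{d_{\rm h}^2(p,q)}{d_{\rm h}^2(Tp,Tq)}=(1+o(1))\,x\coth x,\qquad x=\frac{\ln(1/h)}{2(D-1)}.$$

*Proof.* Take $L=L_1=\ln(1/h)$, and note that $K_{1/2}(\mathcal X)=2d_{\rm h}^2(p,q)$. For the upper bound, use Theorem 3.1 with $\lambda=1/2$, $a=h/L$ and $b=L$. By (7), the symbols with $j(\ell)<a$ contribute $o(h)$.

For the lower bound, use Lemma 3.2 with $a=3h$ and $b=1/L$. By (8), $\mathrm{KL}\sim2d_{\rm h}^2$ both before and after quantization. ∎

## 4 Simple binary hypothesis testing

### 4.1 Upper bound

**Theorem 4.1.** *For every $\epsilon>0$ and $\delta_0<1$, there is $L_0$ with the following property. Let $(\tau,\delta)$ be admissible, $D\ge2$, and $n$ an integer with $L\ge L_0$. Then every pair with $n^*(p,q)\le n$ satisfies*

$$n^*_{\rm identical}(p,q)\le(1+\epsilon)\,\kappa n.$$

We use four lemmas, proved in the appendix. The first shows that Chernoff's bound is accurate, uniformly over experiments, when $\delta\to0$. For fixed $\epsilon\in(0,1/10)$, let

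$$\Lambda=\Big\{\lambda\in(0,1):\ \frac\epsilon2\le\frac{\lambda A}{\lambda t+B}\le1-\frac\epsilon2\Big\}.$$

This is a compact interval on which $\lambda\asymp B/A$ and $\lambda\le1-\epsilon/2$.

**Lemma 4.2** (Small errors). *If $B\to\infty$ and a Poisson experiment has $e_\tau\le2\delta$, then eventually $\Psi(\lambda)\ge(1-\epsilon)(\lambda t+B)$ for some $\lambda\in\Lambda$.*

The second lemma converts a few extra samples into room for approximation errors.

**Lemma 4.3** (Strict gain). *Fix an integer $m\ge1$ and $\delta_1>0$. There is $c>0$ such that, for every admissible $(\tau,\delta)$ with $\delta\ge\delta_1$ and every experiment $\mathcal E$,*

$$e_\tau(\mathcal E^{\otimes m})\le\delta\quad\Longrightarrow\quad e_\tau(\mathcal E^{\otimes(m+3)})\le\delta-c\gamma.$$

The third lemma says that when every symbol carries little information, only the total divergence matters. Call a sequence of experiments *nearly Gaussian with parameter $V$* if $-\ln\mathbb Ee^{-\lambda S}=(1+o(1))\lambda(1-\lambda)V$ whenever $|\lambda|=O(1+V^{-1/2})$.

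**Lemma 4.4** (Small increments).

*(a) If $\mathcal E$ is nearly Gaussian with parameter $V=O(1)$, then $\sup_\theta|e_\theta(\mathcal E)-e_\theta(\mathcal G_V)|=o(\sqrt V)$.*

*(b) Let $\mathcal E,\mathcal F$ be Poisson experiments with KL divergences $V\in(0,\infty)$ and $V'\ge(1+c)V$, for a fixed $c>0$. If $\max j(\ell)=o(V)$ in both, then $\mathcal F\succeq_{o(d_{\rm TV}(\mathcal E))}\mathcal E$.*

The last lemma handles the most informative symbols.

**Lemma 4.5** (Merging). *Suppose $\ell$ has constant sign on $J$, and partition $J$ into cells that are intervals in the order of $\ell$. Let $\eta$ bound $\min\{\mu(C),|\mu(C)-\nu(C)|\}$ for every cell $C$ with more than one symbol. Then the Poisson experiment of the cell counts is $\succeq_\eta\Pi(\mu|_J,\nu|_J)$.*

*Proof of Theorem 4.1.* Merge symbols with equal likelihood ratios. Fix $\epsilon<1/10$. It suffices to show that $(1+O(\epsilon))\kappa n$ users are eventually enough, with an absolute constant in $O(\epsilon)$.

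**Vanishing error.** Suppose $B\to\infty$. Since $n/B\to\infty$, a Poisson variable with mean $s=(1+\epsilon)n$ falls below $n$ with probability at most $\delta$. So Lemma 4.2 applies to $\Pi(sp,sq)$, and gives $\lambda\in\Lambda$ with

$$(1+\epsilon)\,nH_\lambda(p,q)\ge(1-\epsilon)(\lambda t+B).\tag{13}$$

As $\lambda t+B\ge\lambda A$, the pair $(p,q)$ has $K_\lambda(\mathcal X)\gtrsim A/n$.

Take $a=A/(nL)$ and $b=LA/B$. These satisfy (11), and $\lambda b\to\infty$. By (7), the symbols with $j(\ell)<a$ contribute $o(A/n)$. Apply Theorem 3.1 with $d=D-1$, and assign the remaining message to all symbols outside the cells. The resulting map $T$ satisfies

$$H_\lambda(Tp,Tq)>h_*:=(1-3\epsilon)\frac{\lambda t+B}{\kappa n}.\tag{14}$$

By (6), $\lceil\kappa n/(1-3\epsilon)\rceil$ users achieve $e_\tau\le e^{-B}<\delta$.

**Non-vanishing error: reduction to Poisson experiments.** From now on, $\delta\ge\delta_1>0$. Apply Lemma 4.3 to blocks of $\lceil n/m\rceil$ samples, with $m=\lceil4/\epsilon\rceil$. It shows that at most $(1+\epsilon)n$ samples give $1-e_\tau\ge(1+c)\gamma$. A Poisson number of samples with mean $(1+2\epsilon)n$ therefore gives $1-e_\tau\ge(1+c-o(1))\gamma$.

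Put $c_1=\min\{c,\delta_1\}/2$. By continuity, there is $s\le(1+2\epsilon)n$ such that $(\mu,\nu)=(sp,sq)$ and $\mathcal E=\Pi(\mu,\nu)$ satisfy

$$e_\tau(\mathcal E)=\delta-c_1\gamma\ge\delta_1/2.$$

By admissibility, $d_{\rm TV}(\mathcal E)=O(\gamma)$. Write $\mathcal E_R$ for the restriction of $\mathcal E$ to a set $R$.

We will find at most $D-1$ disjoint cells $C$ such that the Poisson experiment $\mathcal F$ with means $(1+\epsilon)\kappa\,(\mu(C),\nu(C))$ satisfies

$$e_\tau(\mathcal F)\le\delta-c_1\gamma+o(\gamma).\tag{15}$$

To see that this suffices, let $T$ report the cell of a symbol, or $0$ if it lies in no cell. Put $g(i)=1-e_\tau((Tp)^{\otimes i},(Tq)^{\otimes i})$. Let $Z$ be Poisson with mean $N_0=(1+\epsilon)(1+2\epsilon)\kappa n$, and let $N=\lceil(1+\epsilon)N_0\rceil$. By (15), $\mathbb Eg(Z)\ge(1+c_1-o(1))\gamma$.

If $\gamma\not\to0$, we use $\mathbb Eg(Z)\le g(N)+o(1)$. If $\gamma\to0$, then $g$ is a total variation distance and hence subadditive, so $\mathbb Eg(Z)\le g(N)\,\mathbb E\lceil Z/N\rceil=(1+o(1))g(N)$. Either way, $g(N)\ge\gamma$ eventually. It remains to prove (15).

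**Case 1: $D$ is bounded.** Here $\kappa\to\infty$. Put $v=\gamma^2A$ and

$$J^\eta_\pm=\{x:\pm\ell_x>0,\ j(\ell_x)>\eta v\}.$$

Suppose first that, for some fixed $\eta>0$ and along a subsequence, one of these sets $J$ has $|\mu(J)-\nu(J)|\gtrsim\gamma$. Use $J$ as the only cell. Then $\mathcal F=\Pi(\alpha,\beta)$ with $|\alpha-\beta|/\gamma\to\infty$ and $j(\ln(\alpha/\beta))>\eta v$. There are two possibilities.

- If $t$ is bounded, note that $|\alpha-\beta|\gtrsim\gamma(\alpha+\beta)$, so $|\alpha-\beta|/\sqrt{1+\alpha+\beta}\gg\gamma$. When $\gamma\to0$, (10) gives $d_{\rm TV}(\mathcal F)\gg\gamma$. Otherwise, Chebyshev's inequality gives $e_\tau(\mathcal F)\to0$.
- If $t\to\infty$, then $\eta v>1$ eventually. Hence $\ln(\alpha/\beta)\gtrsim A$ and $\alpha\to\infty$. So $S/A\to\infty$ in probability, and $e_\tau(\mathcal F)\to0$.

In each case (15) holds.

Otherwise, we can let $\eta\to0$ slowly enough that $|\mu(J^\eta_\pm)-\nu(J^\eta_\pm)|=o(\gamma)$. Let $R=\{j(\ell)\le\eta v\}$. By (10) and Fact 2.1, $\mathcal E_R\succeq_{o(\gamma)}\mathcal E$, so $e_\tau(\mathcal E_R)\le\delta$.

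Let $V=K_0(R)$. Pinsker's inequality gives $V\ge2\gamma^2$. In $\mathcal E_R$, we also have $\mathbb P(S>t)\ge\gamma$ and $\mathbb E(-S)_+\le1$, so $V\ge\gamma t-1$. Together with admissibility, these give $V\gtrsim v$.

Apply Theorem 3.1 with $\lambda=0$, $d=D-1$, $b=v$ and $a=v/(nL)$ to $R\cap\{j(\ell)\ge a\}$. By (7), the omitted symbols contribute $O(v/L)=o(V)$. The resulting $\mathcal F$ has divergence at least $(1+\epsilon-o(1))V$, and all its cells have $j(\ell)\le\eta v=o(V)$. Lemma 4.4(b) gives $\mathcal F\succeq_{o(\gamma)}\mathcal E_R$, which proves (15).

**Case 2: $D\to\infty$.** We spend $o(D)$ cells on the two tails of $\ell$, and the rest on the symbols between them. Put $M=D^{1/3}$. Form $J_+$ by taking symbols with $\ell>0$ in decreasing order of $\ell$, until their $\mu$-mass reaches $M$ or none remain. Form $J_-$ in the same way from $\{\ell<0\}$, in increasing order.

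*The tails.* In each tail, make the last symbol taken a cell of its own. The other symbols have total $\mu$-mass below $M$. Weight them by $\mu_x$ if $\gamma\not\to0$, and by $|\mu_x-\nu_x|$ if $\gamma\to0$. Their total weight is $O(M\gamma)$; in the second case, this follows from (10) and $d_{\rm TV}(\mathcal E)=O(\gamma)$.

Cut these symbols greedily into $O(M^2)=o(D)$ intervals, each either a singleton or of weight at most $\gamma/M$. Let $\bar{\mathcal E}$ be the experiment of the counts of all tail cells under $(\mu,\nu)$. Lemma 4.5 and Fact 2.1 give

$$\bar{\mathcal E}\succeq_{o(\gamma)}\mathcal E_{J_+\cup J_-}.\tag{16}$$

*An auxiliary count.* Let $R$ be the complement of the tails. If $\ell$ vanishes on $R$, we are done. Otherwise, let $\ell_*$ maximize $j(\ell)$ over $R$, and put $b=j(\ell_*)$. We cannot yet apply Lemma 4.4, because $b$ need not be $o(K_0(R))$. We remedy this with the one-count experiments

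$$\mathcal A_r=\Pi(rM,\ rMe^{-\ell_*}),\qquad r>0.$$

The tail $J$ on the side of $\ell_*$ has $\mu(J)\ge M$, and its log-likelihood ratios lie beyond $\ell_*$. So $\mathcal A_r$ is a garbling of $\Pi(r\mu(J),r\nu(J))$. Indeed, first thin the count so that its mean under $P$ is $rM$. Then replace a suitable fraction of it by independent Poisson noise with the same $P$-mean.

In particular, $b\le A$. Otherwise $\ell_*>A$, and the log-likelihood ratio of $\mathcal A_1$ would exceed $MA/4$ with probability tending to one. This would force $e_\tau(\mathcal E)\to0$.

*The remaining symbols.* Since $b\le A$ and $B$ is bounded, $a=b/n$ satisfies (11). Apply Theorem 3.1 with $\lambda=0$ to $R\cap\{j(\ell)\ge a\}$, using the $D-1-o(D)$ cells still available. By (7), the omitted symbols contribute $O(b)$. So the part $\mathcal F_R$ of $\mathcal F$ formed by these cells has divergence at least $(1+\epsilon-o(1))K_0(R)-O(b)$.

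The divergence of $\mathcal A_r$ is $rMk_0(\ell_*)\ge rMb/3$, and $M\to\infty$. Hence Lemma 4.4(b) applies with $c=\epsilon/2$ and gives

$$\mathcal F_R\otimes\mathcal A_\epsilon\succeq_{o(\gamma)}\mathcal E_R\otimes\mathcal A_{\epsilon/2}\succeq_0\mathcal E_R.\tag{17}$$

The error is $o(\gamma)$ because $\mathcal E_R\otimes\mathcal A_{\epsilon/2}$ is a garbling of $\mathcal E$.

Finally, the tail cells have means at least $(1+\epsilon)(\mu(C),\nu(C))$ in $\mathcal F$. By Poisson splitting, $\bar{\mathcal E}\otimes\mathcal A_\epsilon\otimes\mathcal F_R$ is a garbling of $\mathcal F$. Combining (16) and (17) gives $\mathcal F\succeq_{o(\gamma)}\mathcal E$, which proves (15). ∎

The theorem also yields a non-asymptotic bound, with no assumption on $p$ and $q$.

**Corollary 4.6.** *There is $C=C(\delta_0)$ such that, for all admissible $(\tau,\delta)$, all $D\ge2$ and all $p\ne q$,*

$$n^*_{\rm identical}\le C\,n^*\max\Big\{1,\ \frac{\ln(n^*/B)}{D}\Big\}.$$

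*Proof.* If $n^*\ge B/5$, apply Theorem 4.1 with $\epsilon=1$ and $n=\max\{n^*,\lceil e^{L_0}B\rceil\}$, and use (4).

Otherwise put $n=n^*$, so that $\delta\le e^{-4n}$. Let $\beta=p(\ell\le t/n)$ and $\alpha=q(\ell>t/n)$. Considering the events that all $n$ samples fall on one side of $t/n$ shows that $\beta^n\le\delta$ and $\tau\alpha^n\le\delta$. A majority vote on $4n$ bits $\mathbb I\{\ell>t/n\}$ therefore has weighted error at most

$$16^n(\beta^{2n}+\tau\alpha^{2n})\le2\cdot16^n\delta^2\le\delta.\qquad∎$$

### 4.2 Lower bounds

**Theorem 4.7.** *For every $\epsilon>0$ and $\delta_0<1$, there is $L_0$ with the following property. For all admissible $(\tau,\delta)$, all $D\ge2$ and all integers $n$ with $L\ge L_0$, some pair satisfies*

$$n^*(p,q)\le n\qquad\text{and}\qquad n^*_{\rm adaptive}(p,q)\ge(1-\epsilon)\,\kappa n.$$

*Proof.* Fix $\epsilon<1/10$; we prove the bound with $1-2\epsilon$. Define a critical divergence $V_*$ according to three regimes:

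1. if $A/B\to\infty$, let $V_*=A$;
2. if $A/B=O(1)$ and $B\to\infty$, let $V_*=(\sqrt A+\sqrt B)^2$;
3. if $A=O(1)$, let $V_*$ solve $e_\tau(\mathcal G_{V_*})=\delta$.

The quantity $e_\tau(\mathcal G_V)$ is continuous in $(\tau,V)$ and strictly decreasing in $V$. Moreover, $d_{\rm TV}(\mathcal G_V)/\sqrt V$ has a positive finite limit as $V\to0$. Hence $V_*\asymp\gamma^2A$ in every regime, and in regime 3 there is $c>0$ with

$$e_\tau(\mathcal G_{(1+\epsilon)V_*})\le\delta-c\gamma,\qquad e_\tau(\mathcal G_{(1-\epsilon)V_*})\ge\delta+c\gamma.\tag{18}$$

The choices $a=(1+\epsilon)V_*/n$ and $b=V_*/(BL)$ give equality in (11). Let $p,q$ be the pair from Lemma 3.2.

Consider an adaptive protocol with at most $(1-2\epsilon)\kappa n$ users. Let $Y_i$ be the conditional log-likelihood ratio of message $i$. Let $v_i$ be its mean given the past, which includes the public randomness. Then $S=\sum_iY_i$ and $j(Y_i)\le b$. By Lemma 3.2, every transcript satisfies

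$$\sum_iv_i\le V:=(1-\epsilon)V_*.$$

In each regime, we show that $n$ unconstrained samples succeed and that the protocol fails.

**Regime 1.** Take $\lambda=2B/(\epsilon A)$, so that $\lambda(1+b)\to0$. By (7),

$$(1-\lambda)k_\lambda(\ell)=k_0(\ell)-O(\lambda\ell^2)=(1-o(1))k_0(\ell).$$

Thus $nH_\lambda(p,q)\sim(1+\epsilon)\lambda A$, and (6) bounds the unconstrained error by $e^{-(2-o(1))B}<\delta$.

For the protocol, $S-\sum_iv_i$ is a sum of martingale differences. By (7), its variance is at most $3(1+b)V=o(A^2)$. Since $t\sim A$, we get $e_\tau\ge\mathbb P(S\le t)\to1$. This eventually exceeds $\delta$, because $\delta\le\delta_0$.

**A Gaussian approximation for regimes 2 and 3.** Here $|Y_i|\le\sqrt b=o(\gamma)$. For $|\lambda|=O(1/\gamma)$, (8) gives, uniformly in $i$ and the past,

$$\mathbb E[e^{-\lambda Y_i}\mid\text{past}]=1-\lambda(1-\lambda)\,\mathbb E[k_\lambda(Y_i)\mid\text{past}]=\exp\big(-(1+o(1))\lambda(1-\lambda)v_i\big).$$

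After the protocol ends, give the server a fresh observation from $\mathcal G_{V-\sum_iv_i}$. This can only reduce the error, and the conditional divergences now sum to exactly $V$.

The variable $e^{-\lambda S}$, divided by the product of the conditional expectations, has mean one. That product is $\exp(-(1+o(1))\lambda(1-\lambda)V)$ on every transcript. So the augmented experiment is nearly Gaussian with parameter $V$. The same calculation shows that $(p^{\otimes n},q^{\otimes n})$ is nearly Gaussian with parameter $(1+\epsilon)V_*$.

**Regime 2.** For $\lambda=\sqrt B/(\sqrt A+\sqrt B)$, we have $\lambda(1-\lambda)V_*=\lambda t+B$. So (6) and (8) give $n^*\le n$.

For the augmented protocol, $V^{-1}\ln\mathbb Ee^{zS}\to z+z^2$ for every real $z$. This limit is finite and differentiable everywhere. By the Gärtner–Ellis theorem [DZ98, Theorem 2.3.6], $S/V$ satisfies a large deviation principle with speed $V$ and rate function $(y-1)^2/4$. Since $(V-t)_+\le(1-\epsilon)(V_*-t)=2(1-\epsilon)\sqrt{BV_*}$, we obtain

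$$e_\tau\ge\mathbb P(S<t)\ge\exp\Big(-\frac{(V-t)_+^2}{4V}-o(V)\Big)\ge e^{-(1-\epsilon+o(1))B}>\delta.$$

**Regime 3.** Both claims follow from (18) and Lemma 4.4(a), since $\sqrt{V_*}\asymp\gamma$. ∎

Admissibility cannot simply be removed from our upper bounds.

**Proposition 4.8** (Failure of the logarithmic bound). *Let $\tau\ge1$, $y=\ln(4\tau)$ and $\delta=1-y/(8\tau)$. Some pair has $n^*\le2$ and $n^*_{\rm adaptive}\ge\log_D(y/2)$ for every $D\ge2$.*

*Proof.* Let $p$ be uniform on $[0,1]$, and let $q$ have density $2x$. The event $E=\{X_1X_2<e^{-y}\}$ satisfies

$$p^{\otimes2}(E)-\tau q^{\otimes2}(E)=(1+y)e^{-y}-\tau(1+2y)e^{-2y}=\frac{3/4+y/2}{4\tau}>\gamma.$$

So $n^*\le2$, and this persists after a sufficiently fine discretization.

For any $f:[0,1]\to[0,1]$, rearrangement gives $\int f\,dq\ge(\int f\,dp)^2$. Hence every channel with $D$ outputs satisfies $\sum_m(Tp)_m^2/(Tq)_m\le D$. Conditioning successively, the transcript laws $P,Q$ of $N$ users satisfy $\int(dP/dQ)^2\,dQ\le D^N$.

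Since $(r-\tau)_+\le r^2/(4\tau)$, identity (5) gives $1-e_\tau\le D^N/(4\tau)$. Success therefore requires $D^N\ge y/2$. ∎

### 4.3 Robust tests

For sets $\mathcal P,\mathcal Q$ of distributions, the risk of a protocol is

$$\sup_{p\in\mathcal P}\mathbb P_p(\text{error})+\tau\sup_{q\in\mathcal Q}\mathbb P_q(\text{error}).$$

A pair $(p_1,q_1)\in\mathcal P\times\mathcal Q$ is *least favorable* if its log-likelihood ratio is stochastically smallest over $\mathcal P$ at $p_1$, and stochastically largest over $\mathcal Q$ at $q_1$. Huber [Hub65] showed that disjoint total variation balls have such a pair.

**Corollary 4.9.** *Let $(\tau,\delta)$ be admissible and $L\to\infty$. Suppose that $n$ unconstrained samples achieve risk at most $\delta$. Then $(1+o(1))\kappa n$ non-interacting users with $D$ messages do so in each of the following cases:*

1. *There is a least favorable pair.*
2. *The sets $\mathcal P,\mathcal Q$ are compact and convex, $\delta\to0$, and public randomness is available.*

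The first case follows the reduction of [VBP94], as used in [PJL22]. The second uses the classical minimax argument for convex hypotheses [LeC86], and covers, for example, Hellinger balls. Singletons show that the factor $\kappa$ is optimal in both.

*Proof.* Every pair in $\mathcal P\times\mathcal Q$ has $n^*\le n$.

In the first case, apply Theorem 4.1 to $(p_1,q_1)$. For a fixed number of users, the Bayes risk is minimized by monotone likelihood ratio quantizers, possibly non-identical [Tsi93, Proposition 2.4]. The resulting likelihood ratio test is monotone in each sample's likelihood ratio. Its two errors are therefore largest at $p_1$ and $q_1$.

In the second case, each pair satisfies (13) for some $\lambda\in\Lambda$. The function $H_\lambda(p,q)$ is continuous, concave in $\lambda$, and convex in $(p,q)$. By the minimax theorem, one $\lambda\in\Lambda$ works for all pairs. Each pair then has a quantizer satisfying (14).

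Since $\alpha^{1-\lambda}\beta^\lambda=\inf_z\{(1-\lambda)\alpha e^{-\lambda z}+\lambda\beta e^{(1-\lambda)z}\}$, each pair admits a real function $g$ with at most $D$ values such that

$$(1-\lambda)\,\mathbb E_pe^{-\lambda g}+\lambda\,\mathbb E_qe^{(1-\lambda)g}<1-h_*.$$

By compactness, finitely many functions cover all pairs. A second use of the minimax theorem gives one random $g$ that works for all pairs on average.

For this random $g$, put $\alpha=\sup_p\mathbb E_pe^{-\lambda g}$ and $\beta=\sup_q\mathbb E_qe^{(1-\lambda)g}$. Then $\alpha^{1-\lambda}\beta^\lambda\le1-h_*$. Each of $N$ users publicly draws an independent copy $g_i$ and reports $g_i(X_i)$. The server decides $\mathcal P$ if the sum exceeds $z$. By Markov's inequality, the risk is at most $e^{\lambda z}\alpha^N+\tau e^{-(1-\lambda)z}\beta^N$.

Choosing $z$ to equalize the two terms gives risk at most $2e^{\lambda t-Nh_*}$. For $N=\lceil\kappa n/(1-3\epsilon)\rceil$, this is at most $2e^{-B}<\delta$. ∎

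## 5 Discussion

We have determined the worst-case cost of $D$-ary messages to first order, uniformly over the message budget and all admissible priors and errors.

Several questions remain. Our compactness arguments give no explicit value of $L_0$, and we have not addressed running time. When $n/B$ stays bounded, Corollary 4.6 gives the order of the cost but not its constant. We take the worst case over all alphabets, so the sharp form of the alphabet-dependent refinement in [PJL22] is not settled here. Finally, Proposition 4.8 shows that weak detection with a skewed prior obeys a different law, which we have not determined.

## Appendix A Auxiliary lemmas

### A.1 Small errors: Proof of Lemma 4.2

We use the tilting method of [SGB67]. Suppose that $\Psi(\lambda)<(1-\epsilon)(\lambda t+B)$ throughout $\Lambda$. In particular, $\Psi=O(B)$ there.

The tilted law $R_\lambda=e^{\Psi(\lambda)}P^{1-\lambda}Q^\lambda$ is that of independent Poisson counts with means $\mu_x^{1-\lambda}\nu_x^\lambda$. Under it, $S$ has mean $\Psi'(\lambda)$ and variance $\sigma^2=\sum_x\mu_x^{1-\lambda}\nu_x^\lambda\ell_x^2$, where the sum is over finite $\ell_x$. The elementary inequality

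$$(1-\lambda)e^{\lambda y}+\lambda e^{-(1-\lambda)y}-1\ge\lambda^2(1-\lambda)^2y^2/2$$

gives $\lambda^2(1-\lambda)^2\sigma^2\le2\Psi(\lambda)$. Since $\lambda\asymp B/A$, it follows that $\lambda\sigma=o(B)$ and $\sigma=o(A)$.

Put

$$E_0=\Psi-\lambda\Psi'=\mathrm{KL}(R_\lambda\|P),\qquad E_1=\Psi+(1-\lambda)\Psi'=\mathrm{KL}(R_\lambda\|Q).$$

Both are nonnegative. With $w=\lambda A/(\lambda t+B)$, our assumption reads

$$(1-w)\frac{E_0}{B}+w\frac{E_1}{A}<1-\epsilon.$$

Let $r=(1-\epsilon)/(1-\epsilon/2)<1$. The closed sets $\{E_0\le rB\}$ and $\{E_1\le rA\}$ cover $\Lambda$. The first contains its left endpoint and the second its right endpoint, so they intersect.

Fix $\lambda$ in the intersection, and fix $r'\in(r,1)$. The event $|S-\Psi'(\lambda)|\le2\sigma$ has $R_\lambda$-probability at least $3/4$. On this event, eventually,

$$\frac{dP}{dR_\lambda}\ge e^{-r'B},\qquad \tau\frac{dQ}{dR_\lambda}\ge e^{t-r'A}\ge e^{-r'B}.$$

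Hence $e_\tau\ge\frac34e^{-r'B}>2\delta$, a contradiction. ∎

### A.2 Strict gain: Proof of Lemma 4.3

If the lemma fails, there is a sequence along which $e_\tau(\mathcal E^{\otimes i})=\delta-o(\gamma)$ for $m\le i\le m+3$. Let $Y$ be the log-likelihood ratio of $\mathcal E$, and let $S_i$ be the partial sums of independent copies of $Y$.

Put $w=d_{\rm TV}(\mathcal E)$. Subadditivity gives $w\ge\gamma/m$, and admissibility gives $w=O(\gamma)$. Define

$$\Gamma_r(y)=\min\{1,e^y\}-e_{\exp(y)}(\mathcal E^{\otimes r})\ge0.$$

This is a difference of two nondecreasing 1-Lipschitz functions, so it is 1-Lipschitz. By (5),

$$\mathbb E\,\Gamma_r(t-S_m)=e_\tau(\mathcal E^{\otimes m})-e_\tau(\mathcal E^{\otimes(m+r)})=o(\gamma),\qquad r=1,3.\tag{19}$$

Let $\sigma=\gamma+t$. Along a subsequence, $t/\sigma\to t_0\in[0,1]$ and $Y/\sigma$ converges in law to some $\xi$ in $[-\infty,\infty]$. For $y>0$,

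$$\mathbb P(Y\le-y)\le w/y,\qquad \mathbb P(Y\ge y)\le w/(1-e^{-y}).$$

The first bound shows that $\xi>-\infty$, and that $\xi\ge0$ if $t\to\infty$.

Let $\Sigma$ be the sum of $m$ independent copies of $\xi$. Then $\mathbb P(\Sigma<\infty)>0$. If $\gamma\to0$, this follows from the second bound. Otherwise, it holds because the error does not tend to zero.

**Step 1: The limit cannot straddle the threshold.** We claim that the support of $\xi$ contains no points $a,b$ such that $ma<t_0\le mb$ and either $t_0<mb$ or $a\ge0$.

Suppose it does. Then $b>0$. Put $s_i=ib+(m-i)a$ for $0\le i\le m$.

- If $b\ge-a$, take the last $s_i<t_0$. Since $s_i+b-a\ge t_0$, we have $s_i+3b>t_0$.
- If $b<-a$, take the first $s_i>t_0$. Since $s_i-(b-a)\le t_0$, we have $s_i+3a<t_0$.

In either case, with probability bounded away from zero, $S_m-t$ and $S_{m+3}-t$ have opposite signs and $|S_{m+3}-t|\gtrsim\sigma$. By (5),

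$$\mathbb E\,\Gamma_3(t-S_m)\ge\mathbb E\big[(1-e^{-|S_{m+3}-t|})\,\mathbb I\{\text{opposite signs}\}\big]\gtrsim\gamma.$$

This contradicts (19).

**Step 2: $t\to\infty$.** Here $t_0=1$. Let $a\ge0$ and $b$ be the smallest and largest points of the support of $\xi$. The error with $m+3$ copies does not tend to $0$, so $(m+3)a\le1$. The error with $m$ copies does not tend to $1$, so $mb\ge1$. Thus $ma<t_0\le mb$, contradicting Step 1.

**Step 3: $t$ is bounded.** Now $\sigma\asymp\gamma$. By Step 1, either $\Sigma\le t_0$ almost surely or $\Sigma\ge t_0$ almost surely. Choose a constant $C$ with $\mathbb P(|\Sigma-t_0|<C)>0$.

Suppose $\Sigma\le t_0$. Then $\gamma\le\mathbb E(1-e^{t-S_m})_+\to0$, so $t=0$ eventually and $\xi\le0$. For $0\le y\le C\sigma$, (5) gives

$$\Gamma_1(y)\ge w-\mathbb E\min\{Y_+,y\}=w-o(\gamma).$$

Suppose instead that $\Sigma\ge t_0$. Then $\xi\ge0$. For $-C\sigma\le y\le0$, (5) gives

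$$\Gamma_1(y)\ge e^y\big(w-\mathbb E\min\{(e^{-Y}-1)_+,\,e^{-y}-1\}\big)=e^y(w-o(\gamma)).$$

In both cases, $\Gamma_1\gtrsim\gamma$ on the stated interval. By the Lipschitz property, this remains true when the interval is extended past zero by a small constant multiple of $\gamma$. The variable $t-S_m$ falls in the extended interval with probability bounded away from zero. This again contradicts (19). ∎

### A.3 Small increments: Proof of Lemma 4.4

(a) Taking $\lambda=z/\sqrt{2V}$ shows that the moment generating function of $(S-V)/\sqrt{2V}$ converges everywhere to that of a standard normal variable. Hence $S$ can be coupled with $G\sim N(V,2V)$ so that $\mathbb E|S-G|=o(\sqrt V)$. The claim follows because $y\mapsto\min\{1,\theta e^{-y}\}$ is 1-Lipschitz for every $\theta$.

(b) By thinning $\mathcal F$, assume that $V'=(1+c)V$.

If $V=O(1)$, then $\max|\ell|=o(\sqrt V)$, so both experiments are nearly Gaussian by (8) and (9). Part (a) gives $d_{\rm TV}(\mathcal E)\asymp\sqrt V$. Since $\mathcal G_{V'}\succeq_0\mathcal G_V$, it also gives $\mathcal F\succeq_{o(\sqrt V)}\mathcal E$.

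If $V\to\infty$, then by (7) and (9), both log-likelihood ratios have variance $o(V^2)$. So $d_{\rm TV}(\mathcal E)\to1$, and $S_{\mathcal F}\ge S_{\mathcal E}$ with probability $1-o(1)$ under any coupling. As $y\mapsto\min\{1,\theta e^{-y}\}$ is nonincreasing with values in $[0,1]$, we get $\mathcal F\succeq_{o(1)}\mathcal E$. ∎

### A.4 Merging: Proof of Lemma 4.5

If $\mu(J)=0$ or $\nu(J)=0$, merging loses nothing. Otherwise, fix $\theta>0$ and consider

$$\sum_C\min\{\mu(C),\theta\nu(C)\}-\sum_{x\in J}\min\{\mu_x,\theta\nu_x\}.$$

A cell contributes only if $\mu_x-\theta\nu_x$ takes both signs on it, and at most one cell does so. Its contribution is

$$\min\Big\{\sum_{x\in C}(\mu_x-\theta\nu_x)_+,\ \sum_{x\in C}(\theta\nu_x-\mu_x)_+\Big\}.$$

The first sum is at most $\mu(C)$. If $\ell>0$ on $J$, then $\theta>1$ and the first sum is at most $\mu(C)-\nu(C)$. If $\ell<0$ on $J$, then $\theta<1$ and the second sum is at most $\nu(C)-\mu(C)$. So the contribution is at most $\eta$.

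Consequently, merging one draw from the normalized pair $(\mu|_J/\mu(J),\,\nu|_J/\nu(J))$ increases every $e_\theta$ by at most $\eta/\mu(J)$. Given the total count on $J$, the Poisson experiment consists of that many independent draws. By Fact 2.1, the losses add. The total count has mean $\mu(J)$ under $P$, so the overall loss is at most $\eta$. ∎
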